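\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\desc}{desc}
\newcommand{\eps}{\varepsilon}

\title{\bf Exact clique size and an improved coloring bound for squares of graphs with maximum average degree less than 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with maximum degree at most $D$, and let $G^2$ be its square. Kim and Lian proved that $\omega(G^2)\le\frac52D$ if $G$ is 2-degenerate and $D\ge 3{,}292{,}872$. We prove this bound for all $D\ge240$ and for every union of two forests. For the larger class of graphs with $\mad(G)<4$, we determine the maximum of $\omega(G^2)$ for every $D\ge240$. It is $\frac52D+1$ if $D\equiv4\pmod 6$, it is $\frac52D+\frac12$ if $D$ is odd, and it is $\frac52D$ otherwise. This gives a negative answer to the question of Hocquard, Kim, and Pierron whether $\chi(G^2)\le\frac52\Delta(G)$ whenever $\mad(G)<4$ and $\Delta(G)$ is large. We also show that $\chi(G^2)\le(\frac83+o(1))D$ if $\mad(G)\le4$. The previous upper bounds had leading term $3D$, even for 2-degenerate graphs.
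\end{abstract}

\section{Introduction}

Two distinct vertices of a graph $G$ are adjacent in its \emph{square} $G^2$ if they are adjacent in $G$ or have a common neighbor in $G$. We write $\chi$, $\omega$, and $\Delta$ for the chromatic number, the clique number, and the maximum degree. In general $\chi(G^2)$ can be quadratic in $\Delta(G)$, but it is linear on sparse classes. The best known problem of this kind is Wegner's conjecture that $\chi(G^2)\le\lfloor\frac32\Delta(G)\rfloor+1$ for planar graphs with $\Delta(G)\ge8$. A proof for large degrees was recently announced by Lu and Wang~\cite{LW}. See \cite{survey} for a survey.

The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a nonempty subgraph of $G$. A graph is \emph{2-degenerate} if each nonempty subgraph has a vertex of degree at most 2. A 2-degenerate graph is a union of two forests, and a union of two forests has $\mad(G)<4$.

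Kim and Park \cite{KP} disproved a conjecture of Charpentier that $\mad(G)<4$ implies $\chi(G^2)\le2\Delta(G)$ for large $\Delta(G)$. Hocquard, Kim, and Pierron \cite{HKP} then found 2-degenerate graphs with $\omega(G^2)=\frac52\Delta(G)$ for every even maximum degree. They also proved that $\chi(G^2)\le3\Delta(G)+1$ if $\mad(G)<4$ (see also \cite{KYY}), and they posed two questions.

\begin{question}[\cite{HKP}]\label{q:mad}
Is $\chi(G^2)\le\frac52\Delta(G)$ whenever $\mad(G)<4$ and $\Delta(G)$ is large enough?
\end{question}

\begin{question}[\cite{HKP}]\label{q:deg}
Is $\chi(G^2)\le\frac52\Delta(G)$ whenever $G$ is 2-degenerate and $\Delta(G)$ is large enough?
\end{question}

Later work has concentrated on the clique number. Cranston and Yu found its maximum up to an additive constant, and Kim and Lian removed the constant for 2-degenerate graphs of very large degree.

\begin{theorem}[\cite{CY}]\label{thm:CY}
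Let $\Delta(G)\le D$. Then $\omega(G^2)\le\frac52D+72$ if $G$ is 2-degenerate, and $\omega(G^2)\le\frac52D+532$ if $\mad(G)<4$.
\end{theorem}

\begin{theorem}[\cite{KL}]\label{thm:KL}
If $D\ge3{,}292{,}872$ and $G$ is 2-degenerate with $\Delta(G)\le D$, then $\omega(G^2)\le\frac52D$.
\end{theorem}

Our first theorem strengthens Theorem~\ref{thm:KL}, and it gives the exact result for the whole class of graphs with $\mad(G)<4$.

\begin{theorem}\label{thm:clique}
Let $D\ge240$ be an integer.
\begin{enumerate}[(1)]
\item If $G$ is a union of two forests and $\Delta(G)\le D$, then $\omega(G^2)\le\frac52D$. In particular, this holds if $G$ is 2-degenerate.
\item We have
\[
\max\{\omega(G^2):\mad(G)<4,\ \Delta(G)\le D\}=
\begin{cases}
\frac52D+1&\text{if } D\equiv4\pmod 6,\\[2pt]
\frac52D+\frac12&\text{if $D$ is odd},\\[2pt]
\frac52D&\text{if } D\equiv0,2\pmod 6.
\end{cases}
\]
\end{enumerate}
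\end{theorem}

In (1), the value $\lfloor\frac52D\rfloor$ is attained by the graphs of \cite{HKP} and their variants in \cite{KL}. By (2), \emph{the answer to Question~\ref{q:mad} is no}.

For the chromatic number, the upper bounds known to us have the form $3\Delta(G)+O(1)$. Greedy coloring cannot improve the leading term, since the square of a 2-degenerate graph with maximum degree $D$ need not be $(3D-5)$-degenerate \cite{CY}. Our second theorem closes two thirds of the gap between $3$ and $\frac52$.

\begin{theorem}\label{thm:color}
For every $\eta>0$ there are $D_0$ and $\delta>0$ with the following property. If $D\ge D_0$, $\mad(G)\le4$, and $\Delta(G)\le D$, then
\[
\chi(G^2)\le\left(\tfrac83+\eta\right)D.
\]
If in addition any two vertices of $G$ have at most $\delta D$ common neighbors, then $\chi(G^2)\le(\frac52+\eta)D$.
\end{theorem}

We do not settle Question~\ref{q:deg}; see Section~\ref{sec:remark}.

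Section~\ref{sec:prelim} contains the new constructions and a lemma on multigraphs that is used in both proofs. Theorem~\ref{thm:clique} is proved in Section~\ref{sec:clique}, and Theorem~\ref{thm:color} in Section~\ref{sec:color}.

\section{Preliminaries}\label{sec:prelim}

We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. For a vertex set $X$, let $d_X(v)=|N(v)\cap X|$, and let $e(X)$ be the number of edges inside $X$. Multigraphs have no loops, and $\mu(uv)$ is the multiplicity of the edge $uv$.

\subsection{Constructions}

The graphs of \cite{HKP} are built on $K_5$. Cranston and Yu \cite{CY} noticed that a similar construction on $K_6$ gives cliques of size $\frac52D-5$. We enlarge these cliques by adding a small core that is not 2-degenerate.

Let $C$ be a graph with $\mad(C)<4$ whose vertex set contains $T=\{1,\dots,6\}$. For each of the 15 pairs $p\subset T$, add a set $V_p$ of $\mu_p$ new vertices, each adjacent to the two elements of $p$. Choose a vertex set $S$ that contains every $V_p$. Finally, for any two vertices of $S$ at distance more than 2, add a new vertex, called a \emph{link}, adjacent to both. Call the resulting graph $G$.

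Then $S$ is a clique in $G^2$. Also $\mad(G)<4$, because adding a vertex of degree 2 preserves this property. Each vertex of $V_p$ has degree $2+|S_p|$, where
\begin{equation}\label{eq:Sp}
S_p=\{x\in S: N[x]\cap p=\emptyset\}.
\end{equation}

\begin{construction}\label{con:even}
Let $D=6r+4$ with $r\ge1$. Form $C$ from the copy of $K_{3,3}$ with parts $\{1,2,3\}$ and $\{4,5,6\}$ by adding a vertex $x$ adjacent to $1,2,3$ and a vertex $y$ adjacent to $4,5,6$. Thus $C$ is $K_{4,4}$ minus an edge, and $\mad(C)<4$. Let $\mu_p=r-1$ if $p$ lies inside a part of $K_{3,3}$, and $\mu_p=r+1$ otherwise. Let $S=V(C)\cup\bigcup_pV_p$. Then
\[
|S|=8+6(r-1)+9(r+1)=\tfrac52D+1.
\]
By symmetry, the following four checks show that $\Delta(G)=D$.
\begin{itemize}
\item $|S_{12}|=3(r-1)+3(r+1)+2=D-2$, where the last term counts $3$ and $y$.
\item $|S_{14}|=2(r-1)+4(r+1)=D-2$.
\item The vertex $1$ needs links only to $V_{23}$, so its degree is $4+2(r-1)+3(r+1)+(r-1)=D$.
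\item The vertex $x$ needs links only to $y$, $V_{45}$, $V_{46}$, and $V_{56}$, so its degree is $3r+1$.
\end{itemize}
\end{construction}

\begin{construction}\label{con:odd}
Let $D\ge240$ be odd. Take the six triples $124$, $356$, $135$, $246$, $146$, $235$, which form three complementary pairs, together with five more triples:
\[
\begin{array}{ll}
123,\ 234,\ 345,\ 145,\ 125&\text{if }D\equiv1\pmod3,\\
123,\ 123,\ 124,\ 135,\ 236&\text{if }D\equiv0\pmod3,\\
126,\ 236,\ 346,\ 456,\ 156&\text{if }D\equiv2\pmod3.
\end{array}
\]
Form $C$ from the independent set $T$ by adding, for each of these 11 triples, a vertex adjacent to its elements. A subset of $T$ of size $t=3,4,5,6$ contains at most $2,7,8,11$ triples respectively. This is always less than $2t$, so $\mad(C)<4$.

Let $n_i$ count the triples containing $i$, and let $n_{ij}$ count those containing both $i$ and $j$. Then $n_i\le8$ and $n_i\equiv1-D\pmod3$ for all $i$. Hence
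\[
\mu_{ij}=\frac{D-13+2n_i+2n_j}{6}-n_{ij}
\]
is a positive integer, and it is at most $(D+19)/6$. Let $S=(V(C)\setminus T)\cup\bigcup_pV_p$.

Fix a pair $p$, and for each triple $X$ put $c_X=|X\setminus p|$. Summing over the six pairs disjoint from $p$ gives
\[
\sum_{p'\cap p=\emptyset}\mu_{p'}=D-13+\sum_X\left(c_X-\binom{c_X}{2}\right)=D-2-|\{X:X\cap p=\emptyset\}|.
\]
So $|S_p|=D-2$. Summing this over all $p$ gives $6(|S|-11)+3\cdot11=15(D-2)$, that is, $|S|=\frac52D+\frac12$. A vertex of $T$ has degree at most $\frac56(D+19)+8\le D$. A vertex of $V(C)\setminus T$ has degree at most $3+10+\frac12(D+19)\le D$. Thus $\Delta(G)=D$.
\end{construction}

Together with the graphs of \cite{HKP}, these give the lower bounds in Theorem~\ref{thm:clique}(2).

\subsection{Orientations and multigraphs}

By Hakimi's theorem \cite{Hakimi}, a graph with $\mad(G)\le4$ has an orientation in which every out-degree is at most 2. Given such an orientation, we call the out-neighbors of $v$ its \emph{parents} and the in-neighbors its \emph{children}. The \emph{ancestors} of $v$ are its parents and their parents, so there are at most six. The \emph{descendants} of $v$ are its children and their children. Two vertices adjacent in $G^2$ have a common parent, or have a common child, or one is an ancestor of the other.

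As in \cite{CY}, we will regard a vertex as an edge joining its two parents. For real $D>0$, call a multigraph \emph{$D$-admissible} if it has no isolated vertex, has maximum degree at most $D$, and each of its edges is disjoint from at most $D$ edges. Part (4) of the next lemma is essentially due to Cranston and Yu \cite{CY}. Kim and Lian \cite{KL} proved statements like (2) and (3) for $m$ within a constant of $\frac52D$.

\begin{lemma}\label{lem:multi}
Let $H$ be a $D$-admissible multigraph with $n$ vertices and $m$ edges.
\begin{enumerate}[(1)]
\item Every vertex has degree at least $m-2D$.
\item If $m>\frac94D$, then $n\le6$.
\item If $n=6$ and $m>\frac{22}9D$, then any two vertices are adjacent.
\item $m\le\frac52D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=m-2D$. Every edge $uv$ satisfies $d(u)+d(v)-\mu(uv)\ge m-D$, and hence $d(v)-\mu(uv)\ge g$. This proves (1). From now on assume $g>D/4$. If $v$ has $a$ distinct neighbors, then summing the two inequalities over these neighbors gives
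\begin{equation}\label{eq:sum}
(a-1)d(v)+\sum_{u\in N(v)}d(u)\ge a(m-D)
\qquad\text{and}\qquad (a-1)d(v)\ge ag.
\end{equation}
In particular $a\ge2$.

\medskip
(2) Suppose that $n\ge7$, and let $v$ have minimum degree. Then $\sum_{u\in N(v)}d(u)\le2m-(n-a)d(v)$, so
\begin{equation}\label{eq:min}
(2a-1-n)d(v)+2m\ge a(m-D).
\end{equation}
If $2a\ge n+1$, we use $d(v)\le2m/n$ to get $m-D\le\frac{2m}{n}(2-\frac1a)\le\frac{26}{49}m$. This contradicts $m>\frac94D$. If $2a\le n$, we rewrite \eqref{eq:min} as
\[
(n+1-2a)d(v)\le(4-a)D-(a-2)g.
\]
This is impossible for $a\ge4$. By the second inequality in \eqref{eq:sum}, it gives $3g\le D-g$ for $a=3$ and $8g\le2D$ for $a=2$. Both contradict $g>D/4$.

\medskip
(3) Put $\theta=D/27$ and $z(v)=d(v)-m/3$, so that $\sum_vz(v)=0$. Let $M(v)$ be the set of other vertices not adjacent to $v$, and let $c=|M(v)|=5-a\le3$. The first inequality in \eqref{eq:sum} becomes
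\begin{equation}\label{eq:z}
(3-c)z(v)-\sum_{u\in M(v)}z(u)\ge\left(2-\frac c3\right)m-(5-c)D>(5c-3)\theta.
\end{equation}
First let $v$ minimize $z$. Then $z(v)\le0$ and $(3-2c)z(v)>(5c-3)\theta$, which rules out $c=1$. If $c\ge2$, it gives $z(v)<-4\theta$, whereas \eqref{eq:sum} gives $z(v)\ge\frac32g-\frac m3>-4\theta$. So $c=0$ and $z(v)>-\theta$.

It follows that $z(u)>-\theta$ for all $u$. Hence the sum of $z$ over any $j\le5$ vertices is less than $(6-j)\theta$. For a vertex with $c\ge2$, the left side of \eqref{eq:z} would now be less than $7\theta$. So every vertex has $c\le1$. If $u$ and $v$ were nonadjacent, adding their inequalities \eqref{eq:z} would give $z(u)+z(v)>4\theta$, a contradiction.

\medskip
(4) If $m>\frac52D$, then $n=6$ by (2) and the degree bound. By (3), each of the 15 pairs of vertices is disjoint from at most $D$ edges. Each edge is disjoint from six pairs, so $6m\le15D$, a contradiction.
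\end{proof}

\section{Proof of Theorem~\ref{thm:clique}}\label{sec:clique}

In this section $D\ge240$ and $\ell\in\{1,2\}$. The graph $G$ has $\Delta(G)\le D$, and each subgraph of $G$ with $n\ge1$ vertices has at most $2n-\ell$ edges. We may take $\ell=1$ if $\mad(G)<4$, and $\ell=2$ if $G$ is a union of two forests. Since subsets of cliques are cliques, the upper bounds in Theorem~\ref{thm:clique} follow from the next statement.

\begin{proposition}\label{prop:clique}
Let $S$ be a clique of size $s$ in $G^2$, where $\frac52D<s\le\frac52D+2$. Then $\ell=1$ and $s\le\frac52D+1$. If $s=\frac52D+1$, then $D\equiv1\pmod3$.
\end{proposition}

\noindent{\bf Outline of the proof.}
\begin{itemize}
\item We find a set $T$ of six vertices such that every vertex of $S$ has at least two neighbors in $T$. This starts with a short version of the token argument of \cite{CY}.
\item Sparsity then leaves room for at most $12-\ell$ further edges. We deduce that every pair in $T$ has many common neighbors in $S$.
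\item As in \cite{KL}, we bound the number of vertices of $S$ that avoid each pair in $T$, and we sum over the pairs. The case of equality is decided by a congruence.
\end{itemize}

\subsection{Basic framework}

Orient $G$ with out-degrees at most 2. Call a vertex \emph{big} if it has at least $D/4$ children in $S$. There are at most $8s/D<21$ big vertices. Let $A$ consist of the big vertices and their parents, so $|A|\le60$.

\begin{claim}\label{cl:big}
Every vertex of $S\setminus A$ has two big parents.
\end{claim}

\begin{proof}
Let $\desc(v)$ be the number of descendants of $v$ in $S$. Suppose that $v\in S$ has $j$ parents. Each other vertex of $S$ lies in $N[u]$ for a parent $u$ of $v$, or is the second parent of a child of $v$, or is a descendant of $v$. Thus
\[
s\le1+\sum_{u\text{ parent of }v}\bigl(|N[u]\cap S|-1\bigr)+(D-j)+\desc(v).
\]
Each term of the sum is at most $D$, and it is less than $D/4+2$ if $u$ is not big. Let $Y$ be the set of vertices of $S$ that do not have two big parents. For $v\in Y$ we get
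\[
\desc(v)>s-\tfrac94D-1\ge\tfrac14D-\tfrac12>59.
\]
Since $\sum_{v\in S}\desc(v)\le6s\le15D+12$, it follows that $|Y|\le60$.

All ancestors of vertices in $S\setminus Y$ lie in $A$. So if $v\in Y\setminus A$, then its descendants in $S$ all lie in $Y\setminus\{v\}$. This gives $\desc(v)\le59$, a contradiction.
\end{proof}

Put $S'=S\setminus A$. Let $T$ be the set of parents of vertices of $S'$, and note that $T\subseteq A$. Let $H'$ be the multigraph on $T$ that has, for each $v\in S'$, an edge joining the parents of $v$. No vertex of $S'$ is an ancestor of another. So two vertices of $S'$ without a common parent have a common child, and hence $H'$ is $D$-admissible. Since $|S'|\ge s-60>\frac94D$, Lemma~\ref{lem:multi} shows that $|T|\le6$ and that every vertex of $T$ has more than $D/4$ neighbors in $S$.

\begin{claim}\label{cl:two}
Every $x\in S$ has $d_T(x)\ge2$, and $|T|=6$.
\end{claim}

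\begin{proof}
The first statement is clear for $x\in S'$, so let $x\in S\setminus S'$. The sets $N[w]$ with $w\in N(x)$ cover $S'$. If $w\in T$, then $|N[w]\cap S'|\le D$. If $w\notin T$, then $w$ has no child in $S'$, so $N[w]\cap S'$ is either $\{w\}$ or a set of parents of $w$. It therefore has size at most 2, and size at most 1 if $w$ is a child of $x$. Thus $d_T(x)\le1$ would give $|S'|\le D+(D-1)+2<\frac94D$, a contradiction.

Counting edges between $S$ and $T$ now gives $|T|D\ge2s>5D$, so $|T|=6$.
\end{proof}

\subsection{Every pair in $T$ has many common neighbors}

We no longer need the orientation. Let $U=S\cap T$ and $R=S\setminus T$. Let $W$ be the set of vertices outside $T\cup R$ that have at least three neighbors in $T\cup R$. Define
\[
b_1=e(T)+\sum_{x\in R}(d_T(x)-2),\qquad
b_2=e(R)+\sum_{w\in W}(d_{T\cup R}(w)-2).
\]
The set $T\cup R\cup W$ spans at least $b_1+b_2+2|R|+2|W|$ edges. Hence
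\begin{equation}\label{eq:budget}
b_1+b_2\le12-\ell\le11.
\end{equation}

Form $S^*$ by deleting from $S$ the following vertices:
\begin{enumerate}[(a)]
\item the vertices of $U$, and every $x\in R$ with $d_T(x)\ge3$;
\item all but one vertex of each component of $G[R]$;
\item for each $w\in W$, a set of $\min\{d_R(w),\,d_{T\cup R}(w)-2\}$ neighbors of $w$ in $R$.
\end{enumerate}
Claim~\ref{cl:two} gives $|U|\le e(T)$. So at most $b_1+b_2$ vertices are deleted, and $|S^*|\ge\frac52D-\frac{21}2$. Each vertex of $S^*$ has exactly two neighbors in $T$. By (b) and (c), every $w\notin T$ satisfies
\begin{equation}\label{eq:clean}
|N[w]\cap S^*|\le2,\qquad\text{and}\qquad |N[w]\cap S^*|\le1\ \text{ if }d_T(w)\ge1.
\end{equation}
For a pair $p\subset T$, let $V_p$ be the set of vertices of $S^*$ whose neighborhood in $T$ is $p$. Let $d_p$ be the number of vertices of $S^*$ with no neighbor in $p$.

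\begin{claim}\label{cl:balanced}
For every pair $p\subset T$, we have $d_p\ge D-35$ and $|V_p|\ge24$.
\end{claim}

\begin{proof}
Let $H^*$ be the multigraph on $T$ in which each pair $p$ has multiplicity $|V_p|$. It has no isolated vertex, since each vertex of $T$ has more than 11 neighbors in $S$. A vertex of $V_p$ has at most $D-2$ neighbors outside $T$. So \eqref{eq:clean} shows that $d_p\le D-2$ whenever $V_p\ne\emptyset$, and $H^*$ is $D$-admissible. As $|S^*|>\frac{22}9D$, Lemma~\ref{lem:multi}(3) shows that every $V_p$ is nonempty.

Hence the numbers $y_p=D-2-d_p$ are all nonnegative. Their sum is $15(D-2)-6|S^*|\le33$, so $d_p\ge D-35$. Next,
\[
6|V_p|=3d_p+\sum_{p'\cap p=\emptyset}d_{p'}-\sum_{|p'\cap p|=1}d_{p'}.
\]
Indeed, an edge of $H^*$ with two, one, or no ends in $p$ contributes $0+6-0$, $0+3-3$, or $3+1-4$ to the right side, respectively. The two sums have six and eight terms. Therefore $6|V_p|\ge D-2-3\sum_{p'}y_{p'}\ge139$.
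\end{proof}

\subsection{Final step of the proof of Theorem~\ref{thm:clique}}

\begin{claim}\label{cl:three}
Every $x\in U$ has $d_T(x)\ge3$.
\end{claim}

\begin{proof}
Otherwise $N(x)\cap T$ is a pair $p$. Consider the $d_p$ vertices of $S^*$ with no neighbor in $p$. They are covered by the sets $N[w]$ with $w\in N(x)\setminus T$, and by \eqref{eq:clean} each of these sets contains at most one of them. If $w\in V_{\{x,t\}}$ for some $t\in p$, then $N[w]\cap S^*=\{w\}$ contains none of them. There are at least 48 such $w$. So $d_p\le D-2-48$, contrary to Claim~\ref{cl:balanced}.
\end{proof}

For a pair $p\subset T$, define $S_p$ by \eqref{eq:Sp}.

\begin{claim}\label{cl:Sp}
For every pair $p\subset T$, we have $|S_p|\le D-2$.
\end{claim}

\begin{proof}
By (b), at most $e(R)$ vertices of $V_p$ have a neighbor in $R$. Suppose that $w\notin T\cup R$ has a neighbor in $V_p$ and at least two neighbors in $S_p$. Then $w\in W$, and $w$ has at most $d_{T\cup R}(w)-2$ neighbors in $V_p$. Since $b_2<|V_p|$, some $v\in V_p$ has no neighbor in $R$ and is adjacent to no such $w$. The vertex $v$ reaches $S_p$ only through its at most $D-2$ neighbors outside $T$, and each of them is adjacent to at most one vertex of $S_p$.
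\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
A vertex $x\in S$ lies in $f(x)=\binom{6-|N[x]\cap T|}{2}$ of the sets $S_p$. For $x\in R$ we have $f(x)\ge6-3(d_T(x)-2)$, with equality only if $d_T(x)\in\{2,3\}$. For $x\in U$, Claim~\ref{cl:three} gives $f(x)\ge6-\frac32d_T(x)-\frac12$, with equality only if $d_T(x)=3$. By Claim~\ref{cl:Sp} and \eqref{eq:budget},
\[
15(D-2)\ge\sum_{x\in S}f(x)\ge6s-3b_1-\tfrac12|U|\ge6s-3(12-\ell)-3.
\]
This simplifies to $2s\le5D+3-\ell$. It remains to show that equality forces $\ell=1$ and $D\equiv1\pmod3$, because for $\ell=2$ the hypothesis $2s>5D$ forces equality.

So suppose that equality holds. Then $U=T$, the graph $G[T]$ is cubic, and $|S_p|=D-2$ for all $p$. Moreover, exactly $12-\ell-9=3-\ell$ vertices of $R$ have three neighbors in $T$, and the others have two. For $t\in T$, let $j(t)$ count those of the $3-\ell$ vertices that are not adjacent to $t$.

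A vertex $x\in S$ with $t\notin N[x]$ contributes $5-|N[x]\cap T|$ to $\sum_{p\ni t}|S_p|$, and other vertices contribute nothing. Exactly two vertices $x\in T$ have $t\notin N[x]$. Therefore
\[
5(D-2)\equiv2+2j(t)\pmod3,
\]
that is, $j(t)\equiv D\pmod3$. Since $0\le j(t)\le2$, all six numbers $j(t)$ are equal. Their sum is $3(3-\ell)$. Hence $\ell=1$, $j(t)=1$, and $D\equiv1\pmod3$.
\end{proof}

This completes the proof of Theorem~\ref{thm:clique}.

\section{Proof of Theorem~\ref{thm:color}}\label{sec:color}

We first prove a coloring lemma for general graphs. We then apply it to the union of a line graph and a graph of bounded degree, and finally we reduce $G^2$ to such unions. Throughout, $\eps\in(0,\frac1{10})$ is fixed and $D$ is sufficiently large in terms of $\eps$. The terms $o(1)$ tend to zero as $D\to\infty$, uniformly over all graphs.

\subsection{A coloring lemma}

Call a vertex set $K$ a \emph{near-clique} if each vertex of $K$ is nonadjacent to at most $\eps D$ other vertices of $K$. Reed \cite{Reed} conjectured that $\chi\le\lceil\frac12(\Delta+1+\omega)\rceil$ for all graphs. The next lemma is a weighted asymptotic bound of this type, with near-cliques in place of cliques. Its proof combines the exchange argument behind the fractional form of Reed's conjecture \cite[Chapter 21]{MR} with Rosenfeld's inductive counting \cite{Ros}, in the manner of Hurley and Pirot \cite{HP}. It also uses a simple container argument of the kind introduced in \cite{KW}.

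\begin{lemma}\label{lem:color}
Let $\Gamma$ be a graph with $\Delta(\Gamma)\le3D$. Suppose that $\sigma:V(\Gamma)\to[2D,4D]$ satisfies $\sum_{v\in K}1/\sigma(v)\le1+\eps$ for every near-clique $K$. Then
\[
\chi(\Gamma)\le\max_v\frac{d(v)+\sigma(v)}2+10\eps D.
\]
\end{lemma}

\begin{proof}
We use $k=\lceil\max_v\frac12(d(v)+\sigma(v))+8\eps D\rceil$ \emph{main} colors and $q=\lceil\eps D\rceil$ \emph{spare} colors. Note that $k+q\le5D$ and
\begin{equation}\label{eq:slack}
2k-d(v)\ge(1+4\eps)\sigma(v)\quad\text{for all }v.
\end{equation}
Put $\lambda=D^{-8}$ and $p_v=\sqrt D/\sigma(v)$. For a proper coloring $\varphi$ of an induced subgraph $\Gamma[W]$, let $B(\varphi)$ be the set of vertices with spare colors, and give $\varphi$ the weight $(\lambda/q)^{|B(\varphi)|}$. Let $Z(W)$ be the total weight of the proper colorings of $\Gamma[W]$. We prove by induction on $|W|$ that
\begin{equation}\label{eq:ind}
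\lambda Z(W\setminus\{v\})\le p_vZ(W)\quad\text{for all }v\in W.
\end{equation}
As $Z(\emptyset)=1$, this gives $Z(V(\Gamma))>0$, which proves the lemma.

Fix $v\in W$, and put $W'=W\setminus\{v\}$ and $N=N(v)\cap W'$. By induction $Z(W')>0$. Choose a proper coloring $\varphi$ of $\Gamma[W']$ with probability proportional to its weight, and write $B=B(\varphi)$.

\medskip\noindent
{\bf Step 1: spare colors are rare.}
For $X\subseteq W'$, repeated use of the induction hypothesis gives
\[
\Pr(X\subseteq B)\le\frac{\lambda^{|X|}Z(W'\setminus X)}{Z(W')}\le\prod_{u\in X}p_u.
\]
So for $Y\subseteq W'$ and $\theta>0$,
\[
\mathbb E\,(1+\theta)^{|B\cap Y|}=\sum_{X\subseteq Y}\theta^{|X|}\Pr(X\subseteq B)\le\exp\Bigl(\theta\sum_{u\in Y}p_u\Bigr).
\]
Let $0<\alpha<\beta$ be constants. By Markov's inequality with a small $\theta$, there is $c=c(\alpha,\beta)>0$ such that
\begin{equation}\label{eq:tail}
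\sum_{u\in Y}p_u\le\alpha\sqrt D\quad\text{implies}\quad\Pr\bigl(|B\cap Y|>\beta\sqrt D\bigr)\le e^{-c\sqrt D}.
\end{equation}
We claim that each of the following holds with probability $1-o(1)$.
\begin{enumerate}[(i)]
\item Every $u\in N$ has at most $2\sqrt D$ neighbors in $B$.
\item Every clique contained in $B\cap N$ has at most $(1+2\eps)\sqrt D$ vertices.
\item No recoloring of at most three vertices of $N$ turns $\varphi$ into a proper coloring of $\Gamma[W']$ with fewer spare-colored vertices.
\end{enumerate}

For (i), apply \eqref{eq:tail} with $\alpha=\frac32$ to the at most $3D$ sets $N(u)\cap W'$.

For (ii), given $F\subseteq N$, let $N_F=N\cap\bigcap_{u\in F}N[u]$. Let $K_F$ be the set of vertices of $N_F$ that are nonadjacent to at most $\eps D$ other vertices of $N_F$. This is a near-clique. Every clique $C\subseteq N$ lies in some $K_F$ with $|F|\le3/\eps$. To see this, start with $F=\emptyset$, and add to $F$ a vertex of $C\setminus K_F$ as long as one exists. We always have $C\subseteq N_F$, and each step removes more than $\eps D$ vertices from $N_F$. There are at most $(3D+1)^{3/\eps}$ such sets $F$. Applying \eqref{eq:tail} with $\alpha=1+\eps$ to each $K_F$ proves (ii).

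If $\varphi$ violates (iii), then its weight is at most $\lambda$ times the weight of the new coloring. Each new coloring arises from at most $(1+3D\cdot5D)^3\le D^7$ colorings $\varphi$. So (iii) fails with probability at most $\lambda D^7=1/D$.

\medskip\noindent
{\bf Step 2: an exchange.}
If some main color is absent from $N$, then $\varphi$ extends to $v$ with the same weight. If this happens with probability at least $1/D$, then $Z(W)\ge Z(W')/D$, and \eqref{eq:ind} follows. So we may assume that, with probability $1-o(1)$, the coloring $\varphi$ satisfies (i)--(iii) and uses every main color on $N$. Call such a coloring \emph{good}.

Consider triples $(\varphi,u,b)$ in which $\varphi$ is good, $u\in N$ has a main color that appears only once on $N$, and $b$ is a spare color that appears on no neighbor of $u$. For each good $\varphi$ there are at least $2k-d(v)$ choices of $u$, and by (i) at least $q-2\sqrt D$ choices of $b$. From such a triple we obtain a proper coloring $\psi$ of $\Gamma[W]$ by giving $v$ the color $\varphi(u)$ and giving $u$ the color $b$. The weight of $\psi$ is $\lambda/q$ times that of $\varphi$.

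We bound the number of triples that produce a given $\psi$. Such a triple is determined by its vertex, so let $X$ be the set of these vertices. Each vertex of $X$ has a spare color in $\psi$, and has no neighbor of color $\psi(v)$ in $\psi$ other than $v$. Fix one triple $(\varphi,u,b)$ producing $\psi$. Then $X\setminus\{u\}\subseteq B(\varphi)\cap N$.

Suppose that two vertices of $X\setminus\{u\}$ are nonadjacent. Starting from $\psi$, delete $v$ and give both of them the color $\psi(v)$. The result is a proper coloring of $\Gamma[W']$. It differs from $\varphi$ on three vertices of $N$ and has one spare-colored vertex fewer, contrary to (iii). So $X\setminus\{u\}$ is a clique, and (ii) gives $|X|\le(1+2\eps)\sqrt D+1$.

Summing the weight of $\psi$ over all triples and using \eqref{eq:slack}, we obtain
\[
\bigl((1+2\eps)\sqrt D+1\bigr)Z(W)\ge(1-o(1))\,Z(W')\cdot(1+4\eps)\sigma(v)\cdot(q-2\sqrt D)\cdot\frac\lambda q.
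\]
For large $D$ this gives $\sqrt D\,Z(W)\ge\lambda\sigma(v)Z(W')$, which is \eqref{eq:ind}.
\end{proof}

\subsection{Line graphs with additional edges}

In the line graph $L(H)$ of a multigraph $H$, two edges of $H$ are adjacent if they share at least one end.

\begin{proposition}\label{prop:line}
Let $H$ be a multigraph with $\Delta(H)\le D$, and let $J$ be a graph with vertex set $E(H)$ and $\Delta(J)\le D$. Put $\Gamma=L(H)\cup J$. Then $\chi(\Gamma)\le(\frac83+10\eps)D$. If all multiplicities in $H$ are at most $\eps^2D/7$, then $\chi(\Gamma)\le(\frac52+11\eps)D$.
\end{proposition}

\begin{proof}
An edge $e$ of $H$ has degree at most $3D-\mu(e)$ in $\Gamma$. Put $D'=(1+\eps)D$. A near-clique $K$ of $\Gamma$, regarded as a submultigraph of $H$, is $D'$-admissible.

For the first bound, let $\sigma(e)=\frac73D+\mu(e)$, so that $d_\Gamma(e)+\sigma(e)\le\frac{16}3D$. Write $\mu_K$ for multiplicities in $K$. We claim that
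\begin{equation}\label{eq:weight}
\sum_{e\in K}\frac1{\frac73D'+\mu_K(e)}\le1.
\end{equation}
This is clear if $|K|\le\frac73D'$. Otherwise, by Lemma~\ref{lem:multi}, $K$ has at most six vertices and at most $\frac52D'$ edges. The function $h(x)=x/(\frac73D'+x)$ is concave and increasing, and the left side of \eqref{eq:weight} is the sum of $h(\mu_K(p))$ over at most 15 pairs $p$. So it is at most $15h(D'/6)=1$.

Since $\frac73D'+\mu_K(e)\le(1+\eps)\sigma(e)$, inequality \eqref{eq:weight} gives $\sum_{e\in K}1/\sigma(e)\le1+\eps$. Now Lemma~\ref{lem:color} gives the first bound.

For the second bound, let $\sigma(e)=(2+\eps)D$ for all $e$. By Lemma~\ref{lem:color}, it suffices to show that $|K|\le(2+\eps)D'$. If this fails, then parts (1) and (4) of Lemma~\ref{lem:multi} show that $K$ has at most $5/\eps$ vertices. But then $|K|\le\frac12(5/\eps)^2\cdot\eps^2D/7<2D$, a contradiction.
\end{proof}

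\subsection{Final step of the proof of Theorem~\ref{thm:color}}

Orient $G$ with out-degrees at most 2. Let $H$ be the multigraph that has, for each $v\in V(G)$, an edge joining the parents of $v$; a missing parent is replaced by a new vertex of degree 1. We identify $E(H)$ with $V(G)$. Let $J$ join two vertices if they have a common child. Let $Q$ join each vertex to its ancestors. Then $G^2=L(H)\cup J\cup Q$, with $\Delta(H)\le D$ and $\Delta(J)\le D$.

The graph $Q$ may have maximum degree of order $D^2$, so we remove it by a random partition. Every subgraph of $Q$ has average degree at most 12, so $V(G)$ splits into 13 classes that are independent in $Q$.

Let $r=\lceil1/\eps\rceil$. Give each vertex a label from $\{1,\dots,r\}$, independently and uniformly at random. Call a vertex \emph{spoiled} if it has the same label as one of its ancestors. For each vertex $v$, we call the set of children of $v$ and the set $N_J(v)$ \emph{test sets}. Each test set has size at most $D$.

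\begin{claim}\label{cl:split}
There is a labeling in which each test set contains at most $(1+\eps)D/r$ vertices of each label, and at most $19D/r$ spoiled vertices.
\end{claim}

\begin{proof}
Fix a test set $X$. By Hoeffding's inequality, the first condition fails for $X$ with probability $e^{-\Omega(D)}$.

Let $X_1,\dots,X_{13}$ be the intersections of $X$ with the 13 classes. No vertex of $X_i$ has an ancestor in $X_i$. So, given all labels outside $X_i$, the vertices of $X_i$ are spoiled independently, each with probability at most $6/r$. Hence, except with probability $e^{-\Omega(D)}$, each $X_i$ has at most $(6|X_i|+D)/r$ spoiled vertices. Summing over $i$ gives the second condition.

The bad event for $X$ depends only on the labels of the vertices of $X$ and their ancestors, at most $7D$ vertices in all. Each vertex has at most $D+D^2$ descendants and lies in at most $D+2$ test sets. So each bad event shares a label with $O(D^4)$ others, and the Lov\'asz Local Lemma proves the claim.
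\end{proof}

Fix such a labeling. For each label, the unspoiled vertices with that label span no edge of $Q$. So we can color them by Proposition~\ref{prop:line}, with $(1+\eps)D/r$ in place of $D$. With disjoint palettes for the $r$ labels, this uses at most $(\frac83+10\eps)(1+\eps)D$ colors.

On the spoiled vertices, $L(H)\cup J$ has maximum degree at most $57D/r\le57\eps D$. So every subgraph of $G^2$ on spoiled vertices has average degree at most $57\eps D+12$, and $57\eps D+13$ further colors suffice for them. Taking $\eps$ small in terms of $\eta$ proves the first statement of Theorem~\ref{thm:color}.

For the second statement, take $\delta=\eps^2/(7r)$. Parallel edges of $H$ correspond to common neighbors of two vertices of $G$. Hence the second bound of Proposition~\ref{prop:line} applies to each label, and the same count finishes the proof. \qed

\section{Remarks}\label{sec:remark}

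We do not claim that 240 is the least possible threshold in Theorem~\ref{thm:clique}, but some threshold is needed. The Petersen graph with one edge deleted is 2-degenerate and has maximum degree 3. The eight vertices not on the deleted edge form a clique in its square, and $8>\frac52\cdot3$.

Question~\ref{q:deg} remains open. So does the following form of Question~\ref{q:mad}, which our constructions do not contradict.

\begin{question}
Is $\chi(G^2)\le(\frac52+o(1))\Delta(G)$ for graphs with $\mad(G)<4$, as $\Delta(G)\to\infty$?
\end{question}

The constant $\frac83$ is the limit of a direct application of Lemma~\ref{lem:color}. Let $H$ be $K_6$ with all multiplicities $D/6$, with $D/6$ pendant edges added at each vertex, and let $J$ join the disjoint pairs of non-pendant edges. In $L(H)\cup J$, the non-pendant edges form a clique of size $\frac52D$, and each has degree $\frac{17}6D-1$. The average of these two quantities is about $\frac83D$. To reach $\frac52$, one would have to treat such large cliques separately.

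\end{document}
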